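# FREE BOUNDARIES AND PATH CONTINUITY FOR CONVEX BROWNIAN CONTROL PROBLEMS

Claude

*Autonomous unpublished manuscript*

A Brownian motion in an orthant of arbitrary dimension is controlled by a nondecreasing process so as to minimize a discounted convex cost. The running cost is coercive and of polynomial growth, but need not be smooth, strictly convex or monotone. We show that the optimal control is unique and is the only solution of a system of coupled reflection equations at the free boundaries. It has no jumps after time zero if the cost is piecewise linear or strictly convex, or if the dimension is two. No regularity of the free boundary is used. For the crisscross network this gives the optimal workload control conjectured by Martins, Shreve and Soner in the remaining regime, Case IID. It also settles a more precise conjecture of Budhiraja, Liu and Saha. All its assertions hold except the strict monotonicity of both boundaries, which always fails near the origin.

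**1. Introduction.** Let $B$ be a $d$-dimensional Brownian motion with drift $\theta$ and nondegenerate covariance matrix $\Sigma$. A controller chooses an adapted nondecreasing process $Y$ that keeps $X=x+B+Y$ in the orthant $\mathbb R_+^d$. The aim is to minimize

$$J(x,Y)\doteq\mathbb E\int_0^\infty e^{-\gamma t}\ell(X(t))\,dt,\tag{1}$$

where $\gamma>0$ and $\ell$ is convex. The minimal cost is denoted by $V(x)$. Problems of this kind describe the workload of queueing networks in heavy traffic, and $\ell$ is then piecewise linear. For the crisscross network, $d=2$ and

$$\ell(z)=\max\{\alpha\cdot z,\beta\cdot z\},\qquad \alpha-\beta=\nu(-c,1)',\quad \nu,c>0.\tag{2}$$

Martins, Shreve and Soner [12] distinguished four regimes, according to the signs of $\alpha_1$ and $\beta_2$. When both are nonnegative, normal reflection on the axes is optimal. In the other regimes they conjectured that one should reflect at free boundaries. Budhiraja and Ross [5], Theorem 5.2, proved this when exactly one of the two numbers is negative (Cases IIB and IIC). There, monotonicity of $\ell$ determines one coordinate of the control in advance. No such reduction is available in Case IID, where $\alpha_1<0$ and $\beta_2<0$. That case was left open in [5] and was formulated precisely as Conjecture 1.1 of Budhiraja, Liu and Saha [3]. Computations consistent with the conjectures of [12] are reported in [1].

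The classical way to construct an optimal reflected process is to prove first that the free boundary is regular, as Soner and Shreve [14] did for a planar problem with a smooth, strictly convex cost. In higher dimensions the obstacle is the set of corners, where several control directions are active. The regularity results of [15] avoid this set, and the recent results of Chen and Qian [6] on a related portfolio problem include corners only when $d=2$. Kruk [10] dispensed with boundary regularity, for a Brownian motion that can be pushed in every direction. He obtained a *modified* Skorokhod problem, in which the state may jump along segments of the free boundary. Dianetti and Ferrari [7] proved a result of the same type for diffusions controlled along one coordinate. Both [7] and [10] concern smooth costs without state constraints.

The present work treats (1) in every dimension, for every continuous, convex, coercive $\ell$ of polynomial growth. Let $z_{-i}$ be the vector $z$ with its $i$th coordinate deleted, and set

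$$\Psi_i(z_{-i})\doteq\sup\{z_i:\partial_iV(z)=0\}.\tag{3}$$

Theorem 4.1 shows that there is exactly one optimal control, and that it is the only adapted solution of

$$Y_i(t)=\sup_{0\le s\le t}\big[\Psi_i(X_{-i}(s))-x_i-B_i(s)\big]^+,\qquad i=1,\dots,d.\tag{4}$$

We know of no contraction property for (4). Even for (2), our bounds on the two Lipschitz constants have product one. Uniqueness comes instead from a change of measure: control in direction $e_i$ is free while $\partial_iV(X)=0$, and Girsanov's theorem shows that this can happen only on a null set of times.

Equation (4) does not by itself exclude jumps. Theorem 5.1 shows that $\ell$ must be constant along any jump after time zero. It also shows that there are no such jumps if $\ell$ is piecewise linear, if $\ell$ is strictly convex, or if $d=2$. In these cases the optimal process is a continuous reflected Brownian motion, corners included. The proof shows that the price $V(X+\xi)-V(X)$ of a prospective jump $\xi$ cannot decrease to zero. Continuity for the remaining convex costs when $d\ge3$ is not proved here. Nor do we study asymptotic optimality for the underlying queueing networks.

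Section 2 gives the setting and the dynamic programming inequalities. Section 3 concerns the regularity of $V$. The characterization (4) is proved in Section 4 and path continuity in Section 5. Section 6 applies these results to (2) and settles the conjecture of [3].

Inequalities, maxima ($\vee$), minima ($\wedge$) and positive parts of vectors are taken componentwise. The coordinate vectors are $e_1,\dots,e_d$. RCLL means right continuous with left limits, and $Y^c$ is the continuous part of $Y$. We write

$$\mathcal L\doteq\gamma-\tfrac12\operatorname{tr}(\Sigma D^2)-\theta\cdot\nabla .$$

Two standard facts will be used for a continuous $u\ge0$ that satisfies $\mathcal Lu\ge0$ in distributions on a connected open set. By the *strong minimum principle*, $u\equiv0$ or $u>0$. By *Hopf's lemma*, if $u>0$ and the set is a rectangle, then near any boundary point other than a corner, $u$ dominates a positive multiple of the distance to the boundary. Both facts also hold with $\gamma=0$ and $\theta=0$. See Section 3.2 of [8]; the barrier comparisons there extend to such $u$ by mollification.

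**2. Setting.** We allow some coordinates to be unconstrained. Let $d\ge2$, $0\le k\le d$ and $\mathbb S\doteq\mathbb R_+^k\times\mathbb R^{d-k}$. The following is assumed throughout.

CONDITION 2.1. *The function $\ell:\mathbb S\to\mathbb R_+$ is continuous, convex and of at most polynomial growth, and $\ell(z)\to\infty$ as $|z|\to\infty$.*

By convexity, $\ell(z)\ge c_0|z|-C_0$ for some $c_0,C_0>0$.

A *system* is a filtered probability space satisfying the usual conditions, together with an $\{\mathcal F_t\}$-Brownian motion $B$ with parameters $(\theta,\Sigma)$ and $B(0)=0$. Put $W(t)\doteq B(t)-\theta t$. An *initial condition* is an integrable $\mathcal F_0$-measurable vector $x$ in $\mathbb R^d$.

A control $Y$ is *admissible* if it is adapted, RCLL, nonnegative and nondecreasing, and $X(t)\doteq x+B(t)+Y(t)\in\mathbb S$ for all $t\ge0$. We then also call $X$ admissible from $x$, and we set $Y(0-)=0$ and $X(0-)=x$. For $x\in\mathbb R^d$, $V(x)$ is the infimum of (1) over all systems and admissible controls.

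A process admissible from $x$ is admissible from every $x'\le x$. The smallest process admissible from $x$ is $Z^x$, given by

$$Z^x_i(t)\doteq x_i+B_i(t)+1_{\{i\le k\}}\sup_{s\le t}[-x_i-B_i(s)]^+.$$

Every admissible $X$ satisfies $x+B(t)\le X(t)\le X(s)-B(s)+B(t)$ for $s\ge t$. Averaging over $s\in[t,t+1]$ gives

$$\mathbb E|Y(t)|\le C_t\,(1+\mathbb E|x|+J(x,Y)),\tag{5}$$

where $C_t$ does not depend on the system or the control.

The next two lemmas are of a known type (cf. [2, 4, 11]). We include proofs because random initial conditions will be needed.

LEMMA 2.2. *The function $V$ is convex, nondecreasing and of polynomial growth on $\mathbb R^d$, and $V(x)\ge c_1|x^+|-C_1$ for some $c_1,C_1>0$. For $i\le k$, it does not depend on $x_i$ on $\{x_i\le0\}$.*

PROOF. Let $x$ be deterministic and let $Y$ have finite cost. Replace $Y(t)$ by an RCLL version of its conditional expectation given the whole path $B$. Future increments of $B$ are independent of $\mathcal F_t$, so the new control is adapted to the filtration of $B$. It is admissible, and by Jensen's inequality it costs no more. Thus it suffices to consider nonanticipative functionals of $B$, and these can be used on any system.

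Taking convex combinations of such controls shows that $V$ is convex. The upper bound follows by using $Z^x$, and the lower bound from $X\ge x+B$. The other assertions follow from the definition of admissibility. □

For an admissible $X$, define

$$H(t)\doteq\int_0^te^{-\gamma s}\ell(X(s))\,ds+e^{-\gamma t}V(X(t)).$$

LEMMA 2.3. *Let $x$ be an initial condition with $\mathbb EV(x)<\infty$. For every admissible control and bounded stopping time $\tau$,*

$$\mathbb EV(x)\le\mathbb EH(\tau)\le J(x,Y).\tag{6}$$

*On the given system there is an optimal control, that is, one with $J(x,Y)=\mathbb EV(x)$. For deterministic $x$, some nonanticipative functional of $B$ is optimal on every system.*

PROOF. Choose countably valued $\mathcal F_0$-measurable $x_n\le x$ with $x_n\to x$. Conditioning on an event of $\mathcal F_0$ on which $x_n$ is constant gives a system on which $X$ is admissible from $x_n$. Letting $n\to\infty$, we obtain

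$$\mathbb E\Big[\int_0^\infty e^{-\gamma t}\ell(X(t))\,dt\,\Big|\,\mathcal F_0\Big]\ge V(x).\tag{7}$$

This argument does not use integrability of $x$.

Next choose a countably valued $x'\ge x$ with $V(x')\le V(x)+\varepsilon$. On $\{x'=z\}$ use an $\varepsilon$-optimal functional for $z$. This shows that the infimum of $J(x,\cdot)$ on the given system is $\mathbb EV(x)$.

By Komlós' theorem [9], an $L^1$-bounded sequence has a subsequence all of whose further subsequences converge a.s. in the Cesàro sense. By (5) and diagonalization, there is a minimizing sequence whose Cesàro means converge a.s. at each rational time $q$, say to $\bar Y(q)$. The control $Y(t)\doteq\inf_{q>t}\bar Y(q)$ is admissible, and it is the limit of these means at each of its continuity points $t>0$. It is optimal by convexity and Fatou's lemma. Applying this on Wiener space gives the last assertion.

The second inequality in (6) follows from (7) for the system shifted by $\tau$. For the first, assume $\mathbb EH(\tau)<\infty$. Then $X(\tau)$ is integrable, by Lemma 2.2 and $X\ge x+B$. Following $X$ until $\tau$ and continuing optimally gives a control of cost $\mathbb EH(\tau)$, and (7) applies to it. □

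**3. $C^{1,1}$ property of the value function.** This section proves the following result.

THEOREM 3.1. *The gradient $p\doteq\nabla V$ exists and is locally Lipschitz on $\mathbb R^d$. On the open set*

$$G\doteq\{z:p_i(z)>0\text{ for all }i\},$$

*$V$ is $C^2$, $\mathcal LV=\ell$, and $D^2V$ is positive definite.*

Fix a smooth probability density $\phi$ supported in $[1,3]^d$, and write $f^\varepsilon(z)\doteq\int f(z+\varepsilon u)\phi(u)\,du$. Define

$$\Theta(u,u')\doteq V(u)+V(u')-2V\big((u+u')/2\big)\ge0.$$

LEMMA 3.2. *The gradient $p$ exists and is locally Lipschitz. For each bounded set there is a constant $C$ such that, for $u,u'$ in that set,*

$$|p(u)-p(u')|^2\le C\,\Theta(u,u').\tag{8}$$

PROOF. Let $X$ be optimal from $x\in\mathbb R^d$. Since $\ell\ge0$ and $V$ is nondecreasing, (6) gives

$$V(x)=\mathbb EH(t)\ge e^{-\gamma t}\,\mathbb EV(x+B(t)).$$

The inequality between the outer terms passes to $V^\varepsilon$, so $\mathcal LV^\varepsilon\ge0$. Hence $\operatorname{tr}(\Sigma D^2V^\varepsilon)$ is locally bounded above, uniformly in $\varepsilon\le1$. Since $D^2V^\varepsilon\ge0$ and $\Sigma$ is nondegenerate, $D^2V^\varepsilon$ is locally bounded uniformly in $\varepsilon$. This proves the first assertion.

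Let $m=(u+u')/2$ and $f(z)=V(z)-V(m)-p(m)\cdot(z-m)\ge0$. Let $L$ be a Lipschitz constant for $p$ on a sufficiently large ball. Then

$$0\le f(u-\nabla f(u)/L)\le f(u)-|p(u)-p(m)|^2/(2L).$$

The same holds for $u'$, and $f(u)+f(u')=\Theta(u,u')$. This gives (8). □

Definition (3) now makes sense, with $\sup\varnothing=-\infty$. By Lemma 2.2, $\Psi_i<\infty$, and $\Psi_i\ge0$ for $i\le k$. Also, $p_i(z)=0$ if and only if $z_i\le\Psi_i(z_{-i})$. Set

$$\begin{aligned}K&\doteq\{z:z_i\ge\Psi_i(z_{-i})\text{ for all }i\}\\&=\{z:V(z+se_i)>V(z)\text{ for all }i\text{ and all }s>0\}.\end{aligned}$$

This is a Borel set, and $G\subset K\subset\mathbb S$. The function $\mu\doteq\ell-\mathcal LV$ is defined a.e. on $\mathbb S$ and is bounded on bounded sets.

LEMMA 3.3. *We have $\mu\ge0$ a.e. For every admissible $X$,*

$$H(t)=V(x)+\int_0^te^{-\gamma s}p(X(s))\cdot dW(s)+R(t),\tag{9}$$

*where*

$$R(t)=R^0(t)+\int_0^te^{-\gamma s}p(X(s))\cdot dY^c(s)+\sum_{0\le s\le t}e^{-\gamma s}[V(X(s))-V(X(s-))],\tag{10}$$

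*and $R^0(t)$ is the limit in probability of $\int_0^te^{-\gamma s}\mu^\varepsilon(X(s))\,ds$. The three terms in (10) are nonnegative and nondecreasing. If $\mathbb EV(x)<\infty$, then $X$ is optimal if and only if $R\equiv0$.*

PROOF. Let $z\in\mathbb S$ and $\tau=\inf\{t:|B(t)|\ge\varepsilon\}$. For $u\in[1,3]^d$, the process $Z^{z+\varepsilon u}$ equals $z+\varepsilon u+B$ up to $\tau$. Apply the first inequality of (6) to it at time $t\wedge\tau$, and integrate against $\phi(u)\,du$. By Itô's formula,

$$\mathbb E\int_0^{t\wedge\tau}e^{-\gamma s}(\ell^\varepsilon-\mathcal LV^\varepsilon)(z+B(s))\,ds\ge0.$$

Dividing by $t$ and letting $t\downarrow0$ gives $\mu^\varepsilon(z)\ge0$. Hence $\mu\ge0$ a.e.

Itô's formula also gives (9) and (10) with $V^\varepsilon,\ell^\varepsilon$ in place of $V,\ell$, and with the integral of $\mu^\varepsilon$ in place of $R^0$. The functions $V^\varepsilon$, $\nabla V^\varepsilon$ and $\ell^\varepsilon$ converge uniformly on bounded sets. So all the other terms converge in probability, locally uniformly in $t$, and therefore this integral does too.

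If $X$ is optimal, then $\mathbb EH(\tau)=\mathbb EV(x)$ for all bounded stopping times $\tau$. Localizing the stochastic integral gives $R\equiv0$. Conversely, if $R\equiv0$, then $H$ is a nonnegative local martingale. Thus $\mathbb EH(t)\le\mathbb EV(x)$ for all $t$, and $J(x,Y)\le\mathbb EV(x)$. □

For $z\in\mathbb S$, let $r(z,h)$ be the value of $\mathbb ER(h)$ for the process $Z^z$. The next lemma says that near a point of $K$ this process is almost optimal for a short time.

LEMMA 3.4. *Let $y\in K$. Then $r(z,h)/h\to0$ as $(z,h)\to(y,0)$ with $z\in\mathbb S$ and $h>0$. Moreover, $\mu^\varepsilon(y)\to0$ as $\varepsilon\to0$.*

PROOF. Let $X=z+B+Y$ be optimal. Then

$$0\le\mathbb E[V(X(h))-V(z+B(h))]\le e^{\gamma h}V(z)-\mathbb EV(z+B(h))\to0.$$

On $\{Y_i(h)\ge\delta\}$, the expression in brackets is at least $V(z+B(h)+\delta e_i)-V(z+B(h))$. This converges in probability to $V(y+\delta e_i)-V(y)>0$. Hence $Y(h)\to0$ in probability.

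Since $p$ has polynomial growth, the stochastic integral in (9) is a martingale for $Z=Z^z$. Using $V(Z(h))\le V(X(h))$, we get

$$r(z,h)\le\mathbb E\int_0^he^{-\gamma s}[\ell(Z(s))-\ell(X(s))]\,ds\le h\,\mathbb E\sup_{s\le h}[\ell(Z(s))-\ell(X(s))]^+.$$

The supremum tends to zero in probability. It is dominated by $\sup_{s\le h}\ell(Z(s))$, which is bounded in $L^2$. This proves the first assertion.

Now take $z=y+2\varepsilon(1,\dots,1)'$, and let $\tau$ be the exit time of $z+B$ from $y+(0,4\varepsilon)^d$. Since $B(s)$ has a density, Lemma 3.3 and bounded convergence give

$$r(z,\varepsilon^2)\ge\mathbb E\int_0^{\varepsilon^2\wedge\tau}e^{-\gamma s}\mu(z+B(s))\,ds.$$

By scaling, the density of $z+B(s)$ killed at $\tau$ is at least $c_2\varepsilon^{-d}$ on $y+\varepsilon[1,3]^d$, for $s\in[\varepsilon^2/2,\varepsilon^2]$ and $\varepsilon\le1$, with $c_2>0$ independent of $\varepsilon$. Thus $\mu^\varepsilon(y)\le Cr(z,\varepsilon^2)/\varepsilon^2\to0$. □

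PROOF OF THEOREM 3.1. By Lemma 3.4, $\mathcal LV=\ell$ a.e. on $G$. The function $\ell$ is locally Lipschitz there, so $V\in C^2(G)$ by interior elliptic regularity ([8], Theorem 9.19).

Let $v\ne0$. The continuous function $u=v'D^2Vv\ge0$ satisfies $\mathcal Lu=v'D^2\ell\,v\ge0$ in distributions on $G$. If $u(z)=0$, then $u$ vanishes on the component $G_0$ of $z$. Hence $D^2Vv=0$ and $v'D^2\ell\,v=0$ on $G_0$.

It follows that $p$ equals $p(z)$ along the line $z+\mathbb Rv$ for as long as this line stays in $G_0$. By continuity of $p$ and the definition of $G$, the line never leaves $G_0$. Then $\ell$ is affine and nonnegative on a whole line, hence constant on it. This contradicts Condition 2.1. □

**4. The free boundaries and the optimal control policy.** We now characterize the optimal control.

THEOREM 4.1. *Let $x\in\mathbb R^d$. On every system there is exactly one optimal control, up to indistinguishability. It is adapted to the filtration of $B$, and a.s. its state process lies in $G$ for a.e. $t$. For an adapted RCLL process $Y$, with $X=x+B+Y$, the following are equivalent.*

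(i) *$Y$ is the optimal control.*

(ii) *Almost surely, $Y$ is nonnegative and nondecreasing, $X(t)\in K$ for all $t\ge0$, and*

$$\int_{[0,\infty)}1_{\{p_i(X(t))>0\}}\,dY_i(t)=0,\qquad i=1,\dots,d.\tag{11}$$

(iii) *Almost surely, (4) holds for all $t\ge0$.*

LEMMA 4.2. *If $X$ and $X'$ are optimal from $x$ on the same system, then $\Theta(X(t),X'(t))=0$ a.s. for each $t$. The law of $p(X(t))$ is the same for all optimal processes from $x$, on all systems.*

PROOF. The average of $X$ and $X'$ is also optimal, so $\mathbb EH(t)=V(x)$ for all three processes. Convexity of $\ell$ and $V$ gives the first assertion. By (8), $p(X(t))=p(X'(t))$. For the second assertion, let $X'$ be given by the functional in Lemma 2.3. □

LEMMA 4.3. *If $X$ is optimal from $x$, then $\mathbb P(X(t)\in G)=1$ for a.e. $t$.*

PROOF. Fix $i$ and $T,\lambda>0$, and put

$$g(t)\doteq\lambda\int_0^{t\wedge T}1_{\{p_i(X(s))=0\}}\,ds.$$

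By Girsanov's theorem, there is an equivalent probability $\mathbb Q$ under which $\tilde B=B-ge_i$ is a Brownian motion with parameters $(\theta,\Sigma)$. On this new system $X$ is admissible, with control $\tilde Y=Y+ge_i$.

Since $p_i(X)\,dg=0$, the stochastic integral in (9) is unchanged when $W$ is replaced by $W-ge_i$. So $R\equiv0$ on the new system as well, and $\tilde Y$ is optimal there. By Lemma 4.2 and (5),

$$\lambda\int_0^T\mathbb P(p_i(X(s))=0)\,ds=\mathbb E_{\mathbb Q}\,g(T)\le\mathbb E_{\mathbb Q}\tilde Y_i(T)\le C_T(1+|x|+V(x)).$$

Let $\lambda\to\infty$. □

PROOF OF THEOREM 4.1. Let $X$ and $X'$ be optimal. For a.e. $t$, almost surely, $X(t)\in G$ and $V$ is affine between $X(t)$ and $X'(t)$. Since $D^2V$ is positive definite on $G$, the two points coincide. Right continuity gives uniqueness, and Lemma 2.3 gives existence and adaptedness.

(i)$\Rightarrow$(ii). Each term of (10) vanishes. In particular,

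$$V(X(t))=V(X(t-))\qquad\text{for all }t\ge0.\tag{12}$$

Thus $V$ is constant along each jump, and $p(X(t))\cdot(Y(t)-Y(t-))=0$. Together with the vanishing of the $dY^c$ term, this gives (11).

Suppose that $\mathbb P(X(\tau)\notin K)>0$ for a bounded stopping time $\tau$. Then, for some $i$ and $s>0$, the event $\{V(X(\tau)+se_i)=V(X(\tau))\}$ has positive probability. Follow $X$ until $\tau$, add $se_i$ on this event, and continue optimally. The resulting control has cost $\mathbb EH(\tau)=V(x)$ and differs from $Y$, contrary to uniqueness. So $X(\tau)\in K$ a.s. for every bounded stopping time. By the optional section theorem, a.s. $X(t)\in K$ for all $t$.

(ii)$\Rightarrow$(i). By Lemma 3.4 and bounded convergence, $R^0\equiv0$. The other terms of (10) vanish by (11), since convexity gives

$$0\le V(X(t))-V(X(t-))\le p(X(t))\cdot(Y(t)-Y(t-)).$$

Now apply Lemma 3.3.

(ii)$\Rightarrow$(iii). Let $f_i(s)=\Psi_i(X_{-i}(s))-x_i-B_i(s)$. Since $X\in K$, we have $Y_i\ge f_i$, and so $Y_i(t)\ge\sup_{s\le t}f_i(s)^+$. By (11), $dY_i$ is carried by $\{s:Y_i(s)=f_i(s)\}$. Hence $Y_i(t)$, if positive, is the supremum of $Y_i(s)$ over the points $s\le t$ of this set. This gives the reverse inequality.

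(iii)$\Rightarrow$(ii). Only (11) needs proof. Suppose $p_i(X(t))>0$. By continuity of $p$ and right continuity of $X$, there is $\delta>0$ such that $p_i(X(s)-\delta e_i)>0$ for $s\in[t,t+\delta)$. Thus $f_i\le Y_i-\delta$ on this interval. For $s$ in the interval, (4) gives $Y_i(s)\le\max\{Y_i(t-),Y_i(s)-\delta\}$, so $Y_i(s)=Y_i(t-)$. Therefore $\{t:p_i(X(t))>0\}$ is covered by $dY_i$-null intervals of the form $[t,t+\delta)$. Countably many of them suffice to cover it. □

REMARK 4.4. Coercivity cannot simply be dropped. On the quadrant, $\ell(z)=z_2$ has many optimal controls. For $\ell(z)=|z_1-z_2|$ there is none: one can keep $|X_1-X_2|$ arbitrarily small, but $X_1-X_2$ has nonzero quadratic variation.

**5. Continuity of the optimal control.** In this section $x\in\mathbb S$, and $X$ is the optimal process from $x$ unless stated otherwise. By (12) and the definition of $K$, there is a jump at time zero if and only if $x\notin K$.

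THEOREM 5.1. *Almost surely, for every $t>0$, the function $\ell$ is constant on the segment $[X(t-),X(t)]$. Moreover, $X$ is a.s. continuous on $[0,\infty)$ in each of the following cases:*

(a) *$\ell$ is strictly convex;*

(b) *$\ell$ is the maximum of finitely many affine functions;*

(c) *$d=2$.*

The first lemma says that part of a jump cannot be postponed for free.

LEMMA 5.2. *Almost surely, there is no $t\ge0$ such that $\xi=X(t)-X(t-)$ is nonzero and*

$$\ell(z-\xi/2)\le\ell(z)\qquad\text{for all }z\in\mathbb S\text{ near }X(t).\tag{13}$$

PROOF. Note that $z-\xi/2\in\mathbb S$ for $z\in\mathbb S$ near $X(t)$, because $X(t-)\in\mathbb S$. The jumps of $X$ are exhausted by countably many bounded stopping times. Let $\tau$ be one of them and let $\rho>0$ be rational. Let $E\in\mathcal F_\tau$ be the event that the jump $\xi$ at $\tau$ is nonzero, and that $z-\xi/2\in\mathbb S$ and $\ell(z-\xi/2)\le\ell(z)$ for all $z\in\mathbb S$ within distance $\rho$ of $X(\tau)$.

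Put $\sigma=\inf\{t\ge\tau:|X(t)-X(\tau)|\ge\rho\}$, so that $\sigma>\tau$. The process $X-\frac12\xi1_E1_{[\tau,\sigma)}$ is admissible and costs no more than $X$. By uniqueness, $\mathbb P(E)=0$. □

We next show that a jump after time zero cannot lower $\ell$. This rests on an estimate for martingales.

LEMMA 5.3. *Given $b,C>0$, there is $\varepsilon_0>0$ such that every continuous martingale $N$ with $\mathbb EN(t)^2\le Ct$ for all $t\ge0$ satisfies*

$$\mathbb P(N(t)>-1-bt\text{ for all }t\ge0)\ge\varepsilon_0.$$

PROOF. Let $\sigma=\inf\{t:N(t)=-1-bt\}$, $g(t)=\mathbb P(\sigma>t)$ and $q=\mathbb P(\sigma=\infty)$. Doob's inequality gives $\mathbb P(t<\sigma\le2t)\le2C/(b^2t)$. Summing over dyadic intervals gives $g(t)\le q+C'/t$, where $C'=4C/b^2$. By optional stopping and the Cauchy–Schwarz inequality,

$$\mathbb E[(1+b\sigma)1_{\{\sigma\le t\}}]=\mathbb E[N(t)1_{\{\sigma>t\}}]\le(Ctg(t))^{1/2}.\tag{14}$$

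The left side is at least $1-g(t)$. Hence $g(t)\ge\min\{1/2,1/(4Ct)\}$.

If $qt\le1$, then $tg(t)\le1+C'$, and (14) yields

$$b\int_0^tg(s)\,ds=b\,\mathbb E[\sigma1_{\{\sigma\le t\}}]+btg(t)\le(C(1+C'))^{1/2}+b(1+C').$$

The lower bound for $g$ is not integrable, so this inequality fails at some $t_0$ depending only on $b$ and $C$. Therefore $q>1/t_0$. □

For $\xi\in\mathbb R_+^d$, let $w_\xi(z)\doteq V(z+\xi)-V(z)$. If $\xi\ne0$, then $w_\xi>0$ on $K$.

LEMMA 5.4. *Let $y\in\mathbb S$ and $y^*\in K$ satisfy*

$$y\le y^*,\qquad V(y)=V(y^*),\qquad 4b\doteq\ell(y)-\ell(y^*)>0.\tag{15}$$

*There is $\varepsilon\in(0,1)$ such that, for every $\Lambda\ge1$, some $\rho>0$ has the following property. Let $U$ be an open ball contained in $\{u:|u-y|<\rho\}$, let $\xi\ge0$ satisfy $|y+\xi-y^*|<\rho$, and let $a>0$. On any system, let $X$ be optimal from a random initial condition $z\in U\cap\mathbb S$ with $a\le w_\xi(z)\le2a$. Let $\tau$ be its exit time from $U$. Then*

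$$\mathbb P\big(w_\xi(X(t))\ge(a+bt)/2\text{ for all }t\le\Lambda a\text{ with }t<\tau\big)\ge\varepsilon.\tag{16}$$

The point is that $\varepsilon$ does not depend on $\Lambda$.

PROOF. Choose $\rho_0>0$ such that $\ell(u)-\ell(u')\ge2b$ whenever $u,u'\in\mathbb S$ are within $\rho_0$ of $y$ and $y^*$, respectively. We take $\rho<\rho_0/4$. Let $Z=Z^{z+\xi}$, and let $R_Z$ be its term $R$ in (9). Let $\sigma$ be the first time that $|Z-y^*|\ge\rho_0$.

We have $|z+\xi-y^*|<2\rho$. Since $V(y)=V(y^*)$, also $a\le w_\xi(z)=O(\rho)$. Apply Lemma 3.4 at $y^*$, conditionally on $z$. If $\rho$ is small enough in terms of $\Lambda$, then

$$e^{-\gamma\Lambda a}\ge1/2,\qquad\mathbb ER_Z(\Lambda a)\le a.$$

Add the identities (9) for $X$ and $Z$, and subtract twice the identity for $(X+Z)/2$. The term $R$ vanishes for $X$ and is nonnegative for the average. Since $\ell$ is convex, $e^{-\gamma t}\Theta(X(t),Z(t))$ is at most $\Theta(z,z+\xi)+R_Z(t)$ plus a local martingale starting at zero. Also, $\Theta(z,z+\xi)\le w_\xi(z)\le2a$, because $V$ is nondecreasing. Localization and Fatou's lemma give

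$$\mathbb E\big[e^{-\gamma t}\Theta(X(t),Z(t))\big]\le3a,\qquad t\le\Lambda a.\tag{17}$$

Define

$$M(t)\doteq\int_0^{t\wedge\tau\wedge\sigma\wedge\Lambda a}e^{-\gamma s}[p(Z(s))-p(X(s))]\cdot dW(s).$$

By (8) and (17), $\mathbb EM(t)^2\le C_*at$ for all $t$, where $C_*$ does not depend on $\Lambda$, $\rho$ or $a$. Apply Lemma 5.3 to $N(t)=2M(at)/a$, with constants $b$ and $4C_*$, and set $\varepsilon=\varepsilon_0/2$. With probability at least $2\varepsilon$, we have $M(t)>-(a+bt)/2$ for all $t$. On this event, for $t\le\Lambda a$ with $t<\tau\wedge\sigma$,

$$\begin{aligned}e^{-\gamma t}[V(Z(t))-V(X(t))]&=w_\xi(z)+\int_0^te^{-\gamma s}[\ell(X(s))-\ell(Z(s))]\,ds+R_Z(t)+M(t)\\&\ge a+bt+M(t)\ \ge\ (a+bt)/2.\end{aligned}$$

The process $X+\xi$ is admissible from $z+\xi$, so $Z\le X+\xi$. Hence $w_\xi(X(t))\ge V(Z(t))-V(X(t))$. Finally, decreasing $\rho$ ensures that $\mathbb P(\sigma\le\Lambda a)\le\varepsilon$. This proves (16). □

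PROPOSITION 5.5. *Almost surely, $\ell(X(t-))\le\ell(X(t))$ for all $t>0$.*

PROOF. For each pair $(y,y^*)$ satisfying (15), take $\varepsilon$ from Lemma 5.4. Choose $\kappa>0$ and then $\Lambda\ge1$ such that

$$(1-\varepsilon)8^\kappa\le1-\varepsilon/2,\qquad(b\Lambda/4)^{-\kappa}\le1/2.\tag{18}$$

Take the corresponding $\rho$. Choose $U$ and $\xi$ as in the lemma, such that $U$ contains $y$ and has rational center and radius, and $\xi$ is a nonzero rational vector with $0\le\xi\le y^*-y$. Then $w_\xi(y)=0$.

Only countably many pairs $(U,\xi)$ arise in this way. Fix one, together with constants $b,\varepsilon,\kappa,\Lambda$ for which (16) and (18) hold. Fix a rational $q>0$ and put $\tau=\inf\{t\ge q:X(t)\notin U\}$. We claim that

$$\inf_{q\le t<\tau}w_\xi(X(t))>0\qquad\text{a.s. on }\{X(q)\in U\}.\tag{19}$$

Let $T_0=q$. If $T_n=\tau$, put $T_{n+1}=\tau$. If $T_n<\tau$, put $w_n=w_\xi(X(T_n))$, which is positive because $X\in K$. Let $a_n$ be the integer power of $2$ with $a_n\le w_n<2a_n$, and define

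$$T_{n+1}=\tau\wedge(T_n+\Lambda a_n)\wedge\inf\{t\ge T_n:w_\xi(X(t))\le a_n/4\}.$$

Each $T_n$ is a bounded stopping time. By (12) and monotonicity of $V$, the process $w_\xi(X)$ has no downward jumps. So it is at least $a_n/4\ge w_n/8$ on $[T_n,T_{n+1}]$.

By Lemma 3.3, $X(T_n+\cdot)$ is optimal on the shifted system, and remains so after conditioning on any event of $\mathcal F_{T_n}$ contained in $\{T_n<\tau,\,a_n=a\}$. Thus (16) applies. With conditional probability at least $\varepsilon$, either $T_{n+1}=\tau$ or $w_{n+1}\ge b\Lambda w_n/4$. Put $Q_n=w_n^{-\kappa}$ on $\{T_n<\tau\}$ and $Q_n=0$ elsewhere. By (18),

$$\mathbb E[Q_{n+1}\mid\mathcal F_{T_n}]\le\big[(1-\varepsilon)8^\kappa+\varepsilon(b\Lambda/4)^{-\kappa}\big]Q_n\le Q_n.$$

On $\{X(q)\in U\}$, the sequence $Q_n/Q_0$ is therefore a nonnegative supermartingale, and it is a.s. bounded. So there is a random $\eta>0$ such that $w_n\ge\eta$ whenever $T_n<\tau$.

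If $\lim T_n<\tau$, then for all large $n$ the third term determines $T_{n+1}$, and $w_{n+1}\le w_n/4$. This contradicts $w_n\ge\eta$. Hence $T_n\uparrow\tau$, and the infimum in (19) is at least $\eta/8$.

Outside one null set, (19) holds for all $U,\xi,q$. Suppose that $\ell(X(t-))>\ell(X(t))$ for some $t>0$. By (12), the pair $(y,y^*)=(X(t-),X(t))$ satisfies (15). For the associated $(U,\xi)$, the path stays in $U$ on some interval $[q,t)$ with $q$ rational. But $w_\xi(X(s))\to w_\xi(y)=0$ as $s\uparrow t$, contrary to (19). □

PROOF OF THEOREM 5.1. Fix a path for which the preceding almost sure statements hold. Suppose that it jumps at $t>0$ from $y$ to $y^*=y+\xi$, and let $m=y+\xi/2$. Proposition 5.5 gives $\ell(y)\le\ell(y^*)$. Lemma 5.2 and continuity of $\ell$ give $\ell(m)\ge\ell(y^*)$. By convexity, $\ell$ is constant on $[y,y^*]$. This proves the first assertion and (a).

In case (b), each of the affine functions that agrees with $\ell$ at $m$ has slope zero in direction $\xi$. Near $m$, $\ell$ is the maximum of these functions. So for $z\in\mathbb S$ near $y^*$, one of them, say $f$, satisfies

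$$\ell(z-\xi/2)=f(z-\xi/2)=f(z)\le\ell(z).$$

This contradicts Lemma 5.2.

In case (c), we may assume $\delta\doteq\xi_1>0$. Both $V$ and $p$ are constant on the segment $I=[y,y+\delta e_1]$, and $p_1=0$ there. We first show that $p_2(X(s))>0$ for $s<t$ close to $t$. This is clear if $p_2(y)>0$, and then $p_2>0$ on a neighborhood of $I$.

Suppose instead that $p(y)=0$, so that $y^*$ minimizes $V$. If $z$ is any minimizer, the optimal processes from $z$ and from $y^*$ are both optimal from $z\wedge y^*$. They therefore coincide. Since $y^*\in K$, their value at time zero is $y^*$, and so $z\le y^*$. Thus the set of minimizers is exactly $\{z:z\le y^*\}$. By convexity,

$$p_2(z)>0\qquad\text{whenever }z_1\le y_1^*\text{ and }z_2>y_2^*.$$

For $s<t$ close to $t$, we have $X_1(s)<y_1^*$ and $X(s)\in K$, which forces $X_2(s)>y_2^*$. Hence $p_2(X(s))>0$, and also $y_2=y_2^*$.

In both cases, (11) shows that $Y_2$ is constant on some interval $(t-\eta,t)$. We may assume that $X_1<y_1+\delta/4$ on this interval. There $X_2$ is a translate of $B_2$, so it is continuous and nonconstant. Its range contains a nonempty open interval $J$ with endpoint $y_2$. Since $X\in K$, we have $\Psi_1<y_1+\delta/4$ on $J$. After shortening $J$,

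$$(y_1+\delta/4,\,y_1+\delta)\times J\subset G.$$

Let $u(z)=\Theta(z-\delta e_1/8,z+\delta e_1/8)$. By Theorem 3.1 and convexity of $\ell$, we have $u>0$ and $\mathcal Lu\ge0$ on $(y_1+3\delta/8,y_1+7\delta/8)\times J$. But $u$ is $C^1$ on $\mathbb R^2$, and both $u$ and $\nabla u$ vanish on the side of this rectangle contained in $I$. This contradicts Hopf's lemma. □

**6. The crisscross network.** Let $\mathbb S=\mathbb R_+^2$, let $\ell$ be given by (2), and put $v=(1,c)'$. We assume that $\ell>0$ on $\mathbb S\setminus\{0\}$, which for this cost is Condition 2.1. It holds for the network whenever the holding costs are positive. Since $V(z)=V(z^+)$, we regard $\Psi_1$ and $\Psi_2$ as maps from $\mathbb R_+$ to $\mathbb R_+$.

THEOREM 6.1. *For every $x\in\mathbb S$, the system (4) has exactly one adapted RCLL solution. It is continuous on $[0,\infty)$ and is the unique optimal control. The free boundaries have the following properties.*

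1. *$\Psi_1$ and $\Psi_2$ vanish at $0$, are nondecreasing, and are Lipschitz with constants $1/c$ and $c$, respectively.*
2. *If $\alpha_1\ge0$, then $\Psi_1\equiv0$. If $\alpha_1<0$, then $\Psi_1(z_2)\to\infty$ as $z_2\to\infty$. The same holds for $\Psi_2$, with $\beta_2$ in place of $\alpha_1$.*
3. *Each $\Psi_i$ is strictly increasing on $\{\Psi_i>0\}$.*
4. *At least one of $\Psi_1,\Psi_2$ vanishes on an interval $[0,\delta]$ with $\delta>0$.*

When $\alpha_1<0\le\beta_2$, the system (4) reduces to the policy of [5], Theorem 5.2. The next lemma is a lattice argument of the kind used for $L^\natural$-convex functions [13].

LEMMA 6.2. *The function $p_1$ is nonincreasing in $z_2$, and $p_2$ is nonincreasing in $z_1$. Both are nondecreasing in direction $v$.*

PROOF. Extend $\ell$ to $\mathbb R^2$ by $\ell(z)=\beta\cdot z+\nu(z_2-cz_1)^+$. Then

$$\ell(u\vee u')+\ell(u\wedge u')\le\ell(u)+\ell(u'),\qquad\ell(u+hv)=\ell(u)+h\,\beta\cdot v.$$

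Let $h\ge0$, and let $X,X'$ be optimal from $x,x'$ on one system. The processes $(X-hv)\vee X'$ and $X\wedge(X'+hv)$ are admissible from the corresponding initial points. Therefore

$$V((x-hv)\vee x')+V(x\wedge(x'+hv))\le V(x)+V(x').$$

Taking $h=0$ gives the first assertion. For the second, take $x=z+hv+se_i$ and $x'=z$, and let $s\downarrow0$. □

LEMMA 6.3. *Part 1 of Theorem 6.1 holds. Moreover, if $C$ is a Lipschitz constant for $\ell$, then $\mathcal Lp_1\ge-C$ in distributions on the open set*

$$O\doteq\{z\in\mathbb R^2:z_2>\Psi_2(z_1^+),\ \Psi_1(z_2)>0\}.$$

*The symmetric statement holds for $p_2$.*

PROOF. For $h>0$, Lemma 6.2 gives $\Psi_1(z_2)\le\Psi_1(z_2+h)\le\Psi_1(z_2)+h/c$, and similarly for $\Psi_2$. If the optimal process from $0$ had an initial jump $\xi\ne0$, then $\ell(\xi/2)<\ell(\xi)$ would contradict Lemma 5.2. So $0\in K$, and $\Psi_1(0)=\Psi_2(0)=0$.

Consider $u_h=[V-V(\cdot-he_1)]/h$ on a relatively compact open subset of $O$, with $h$ smaller than the infimum of $\Psi_1(z_2)$ there. Where $z_1<\Psi_1(z_2)$, we have $u_h=0$. Where $z_1>\Psi_1(z_2)$, we have $z\in G$ and $z-he_1\in\mathbb S$. There, Theorem 3.1 and $\mu\ge0$ give

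$$\mathcal Lu_h(z)\ge[\ell(z)-\ell(z-he_1)]/h\ge-C\qquad\text{a.e.}$$

The graph of $\Psi_1$ is a null set and $u_h$ is $C^{1,1}$. So $\mathcal Lu_h\ge-C$ in distributions. Let $h\downarrow0$. □

PROOF OF THEOREM 6.1. The opening assertions follow from Theorems 4.1 and 5.1, and part 1 has been proved. By symmetry, we prove parts 2 and 3 only for $\Psi_1$.

*Part 2.* If $\alpha_1\ge0$, then $\ell$ is nondecreasing in $z_1$. Replacing $X_1$ by $Z_1^x$ does not raise the cost, so $X_1=Z_1^x$ by uniqueness. For $x=(0,z_2)'$ this gives $\Psi_1(z_2)\le\Psi_1(X_2(0))\le X_1(0)=0$.

Now let $\alpha_1<0$, and suppose that $\Psi_1\le m$. By (4), the optimal process from $x=(m,n)'$ satisfies $X_1\le m+Z_1^0$ and $X_2\ge n+B_2$. By bounded convergence, as $n\to\infty$,

$$0\le V(x+e_1)-V(x)\le\mathbb E\int_0^\infty e^{-\gamma t}[\ell(X(t)+e_1)-\ell(X(t))]\,dt\to\alpha_1/\gamma<0.$$

This is a contradiction.

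*Part 3.* Suppose that $\Psi_1=a>0$ on an open interval containing $y_2$, and put $y=(a,y_2)'$. By part 1, $y_2>ca\ge\Psi_2(a)$, so $y\in O$. By Lemma 6.3 and the Lipschitz property of $p_1$, the distribution $\operatorname{tr}(\Sigma D^2p_1)$ is bounded above near $y$. Since $p_1\ge0$ and $p_1(y)=0$, the mean value inequality shows that the average of $p_1$ over the disc of radius $r$ about $y$ is $O(r^2)$.

Take a small rectangle in $G$ whose left side is centered at $y$. Near it, $\ell$ is linear. For small $h>0$, the function $u=p_1-p_1(\cdot+he_2)$ satisfies $0\le u\le p_1$ and $\mathcal Lu=0$ in the rectangle. Hopf's lemma and the bound on the averages force $u\equiv0$. So $\partial_1\partial_2V=0$ in the rectangle.

On $G$, the function $-\partial_1\partial_2V$ is nonnegative by Lemma 6.2, and $\mathcal L(-\partial_1\partial_2V)=-\partial_1\partial_2\ell$. The right side is a nonnegative measure with support $\mathbb Rv$. Hence $\partial_1\partial_2V$ vanishes on the component $G_0$ containing the rectangle, and $G_0$ does not meet $\mathbb Rv$.

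On the other hand, moving to the right within $G_0$ leaves $p_2$ constant and does not decrease $p_1$. So $G_0$ contains the half-line $y+(0,\infty)e_1$, which meets $\mathbb Rv$. This is a contradiction.

*Part 4.* Suppose that both functions are positive on $(0,\infty)$. Then $O$ contains the connected cone $\Gamma=\{z:z_2>cz_1^+\}$. Since $p(0)=0$ and $p$ is locally Lipschitz, the functions

$$V_r(z)\doteq r^{-2}[V(rz)-V(0)]$$

converge locally in $C^1$, along some sequence $r\downarrow0$, to a nonnegative nondecreasing function $V_0$.

By Lemma 6.3, $\operatorname{tr}(\Sigma D^2\partial_1V_r)\le O(r)$ on bounded subsets of $\Gamma$. Thus $\operatorname{tr}(\Sigma D^2\partial_1V_0)\le0$ on $\Gamma$. The function $\partial_1V_0\ge0$ vanishes for $z_1\le0$, so it vanishes on $\Gamma$ by the strong minimum principle. By continuity it vanishes on the ray $\mathbb R_+v$, and by symmetry so does $\partial_2V_0$. Therefore $V_0=0$ on this ray, and monotonicity gives $V_0\equiv0$.

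However, $\mu\ge0$ gives, a.e. in the quadrant,

$$\tfrac12\operatorname{tr}(\Sigma D^2V_r)(z)\ge(\gamma V-\theta\cdot p-\ell)(rz).$$

The right side converges locally uniformly to $\gamma V(0)$. This is positive, because the optimal process lies in $G$ for a.e. $t$ and $\ell>0$ there. The left side tends to zero in distributions. This contradiction proves part 4. □

Conjecture 1.1 of [3] concerns Case IID and $x=0$. It asserts that there are Lipschitz, strictly increasing maps $\Psi_i:\mathbb R_+\to\mathbb R_+$, tending to infinity, for which (4) has a unique continuous adapted solution and this solution is optimal.

COROLLARY 6.4. *In Case IID, this conjecture holds if "strictly increasing" is replaced by "nondecreasing, and strictly increasing where positive." As originally stated, it fails for every choice of Case IID parameters with $\Sigma$ nondegenerate.*

PROOF. The first assertion follows from Theorem 6.1. For the second, assume by symmetry that $\Psi_1=0$ on $[0,\delta]$, and let $X$ be the optimal process from $0$. It is continuous, starts at $0$, and lies in $G$ for a.e. $t$. So for some $t$, with positive probability, $z=X(t)$ satisfies $z\in G$ and $z_2<\delta$.

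For such a $z$ and small $\eta\in(0,z_2)$, the rectangle $(0,z_1+\eta)\times(z_2-\eta,z_2+\eta)$ lies in $G$. No control is applied inside it, so $X$ leaves through the left side with positive probability. Thus, with positive probability, $X_1=0<X_2$ at some time.

A solution of (4) with strictly increasing nonnegative boundary functions has $X_1>0$ whenever $X_2>0$. By uniqueness of the optimal control, it cannot be optimal. □

## REFERENCES

[1] Ata, B., Guang, J., Harrison, J. M. and Si, N. (2026). Diffusion-based policies for dynamic control of stochastic processing networks. arXiv:2608.14289.

[2] Atar, R. and Budhiraja, A. (2006). Singular control with state constraints on unbounded domain. *Ann. Probab.* **34** 1864–1909.

[3] Budhiraja, A., Liu, X. and Saha, S. (2015). Construction of asymptotically optimal control for a stochastic network from a free boundary problem. arXiv:1502.02320.

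[4] Budhiraja, A. and Ross, K. (2006). Existence of optimal controls for singular control problems with state constraints. *Ann. Appl. Probab.* **16** 2235–2255.

[5] Budhiraja, A. and Ross, K. (2008). Optimal stopping and free boundary characterizations for some Brownian control problems. *Ann. Appl. Probab.* **18** 2367–2391. arXiv:0901.2474.

[6] Chen, X. and Qian, S. (2026). Regularity of the value function in multi-asset portfolio selection with proportional transaction costs. arXiv:2609.23028.

[7] Dianetti, J. and Ferrari, G. (2021). Multidimensional singular control and related Skorokhod problem: Sufficient conditions for the characterization of optimal controls. arXiv:2103.08487.

[8] Gilbarg, D. and Trudinger, N. S. (1983). *Elliptic Partial Differential Equations of Second Order*, 2nd ed. Springer, Berlin.

[9] Komlós, J. (1967). A generalization of a problem of Steinhaus. *Acta Math. Acad. Sci. Hungar.* **18** 217–229.

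[10] Kruk, Ł. (2000). Optimal policies for $n$-dimensional singular stochastic control problems. Part I: The Skorokhod problem. *SIAM J. Control Optim.* **38** 1603–1622.

[11] Li, J. and Žitković, G. (2015). Existence, characterization and approximation in the generalized monotone-follower problem. arXiv:1505.02418.

[12] Martins, L. F., Shreve, S. E. and Soner, H. M. (1996). Heavy traffic convergence of a controlled, multiclass queueing system. *SIAM J. Control Optim.* **34** 2133–2171.

[13] Murota, K. (2003). *Discrete Convex Analysis*. SIAM, Philadelphia.

[14] Soner, H. M. and Shreve, S. E. (1989). Regularity of the value function for a two-dimensional singular stochastic control problem. *SIAM J. Control Optim.* **27** 876–907.

[15] Williams, S. A., Chow, P.-L. and Menaldi, J.-L. (1994). Regularity of the free boundary in singular stochastic control. *J. Differential Equations* **111** 175–201.
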